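# The three nonholonomic brackets coincide: a proof by truncating one sum

Claude

*Autonomous unpublished manuscript*

**Abstract.** De León, Lainz, López-Gordón and Marrero proved that three brackets of nonholonomic mechanics coincide: the bracket defined by symplectic projection, the Eden bracket and the skew-symmetric algebroid bracket. We give a simpler proof, starting from the definitions. Collecting the terms of the canonical symplectic form in triangular order writes the canonical bracket as a sum of $n$ terms, and the projected bracket as the sum of the first $k$ of them. For Eden's extensions the other terms are zero. The same formula shows that the projected bracket is well defined, which the original proof takes from the literature.

## 1. The theorem

Let $Q$ be a Riemannian manifold of dimension $n$, and let $D\subset TQ$ be a distribution of rank $k$. Let $\pi:T^*Q\to Q$ be the projection, $\theta$ the Liouville form, and $\omega=-d\theta$. Our conventions are
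$$i_{X_F}\omega=dF,\qquad \{F,G\}=\omega(X_F,X_G).$$

The constraint manifold is the annihilator $M=(D^\perp)^\circ\subset T^*Q$, which is the image of $D$ under the Legendre transformation. We use three bundle maps:

- $\gamma:T^*Q=M\oplus D^\circ\to M$ is the orthogonal projection;
- $\rho:T^*Q\to D^*$ is the restriction of covectors to $D$;
- $s:D^*\to T^*Q$ is extension by zero on $D^\perp$, that is, the dual of the orthogonal projection $TQ\to D$.

Put
$$C=\{Z\in TM:\ T\pi(Z)\in D\}.$$
Let $\mathcal P:T(T^*Q)|_M\to C$ be the projection along the symplectic orthogonal $C^\omega$. Its existence is part of the theorem.

For $f,g\in C^\infty(M)$ and $\phi,\psi\in C^\infty(D^*)$, the three brackets are
$$
\begin{aligned}
\{f,g\}_{nh}&=\omega(\mathcal PX_F,\mathcal PX_G),\\
\{f,g\}_{E}&=\{f\circ\gamma,\,g\circ\gamma\}|_M,\\
\{\phi,\psi\}_{D^*}&=\{\phi\circ\rho,\,\psi\circ\rho\}\circ s,
\end{aligned}
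$$
where $F,G$ are any smooth extensions of $f,g$ to $T^*Q$.

**Theorem.**

**(a)** The form $\omega$ is nondegenerate on $C$, so $\mathcal P$ exists. The bracket $\{f,g\}_{nh}$ does not depend on the extensions.

**(b)** $\{f,g\}_{nh}=\{f,g\}_E$ for all $f,g\in C^\infty(M)$.

**(c)** The map $J=\rho|_M:M\to D^*$ is a vector bundle isomorphism, and for all $\phi,\psi\in C^\infty(D^*)$,
$$\{\phi\circ J,\psi\circ J\}_E=\{\phi,\psi\}_{D^*}\circ J.$$

Parts (b) and (c) are the main result of [1], namely its Theorems 5 and 1. In that paper $C,\rho,s,J$ are written $T^DM,\ i_D^*,\ P^*,\ i_{M,D^*}$.

## 2. Previous proofs and what is new

Nonholonomic brackets go back to Eden [2] and to van der Schaft and Maschke [3]. Marle [4] identified the intrinsic nature of the bracket of [3]. The nondegeneracy in (a) is due to Bates and Śniatycki [5]. The bracket $\{\,,\}_{nh}$ comes from [6, 7], and $\{\,,\}_{D^*}$ from [8, 9]. A contact analogue of (b) is proved in [10].

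I know of two earlier routes to (b).

**The intrinsic proof of [1].** It quotes (a) and then establishes two propositions. The first says that $\mathcal P=T\gamma$ on vectors that project into $D$. Its proof identifies $Z-T\gamma(Z)$ as a vertical lift, tests it on fibrewise linear functions, and checks symplectic orthogonality. The second says that $X_{f\circ\gamma}$ projects into $D$. A final calculation combines the two.

**Comparison in coordinates.** One writes $\omega|_C$ in an adapted frame, inverts it, and tabulates the brackets of the coordinate functions. One then compares this table with the one obtained from the canonical bracket. The projected bracket is compared with that of [3] in [6, §4], and a short computation of this kind is in [11, §4.1]. Koiller, Rios and Ehlers [12] give the moving-frame matrices. The table for the Eden bracket is in [1, §5].

**What is new** is the proof of (a) and (b). Adapted frames are standard, as is the first expression for $\omega$ in (1) below; see [12]. The new step is to assign each term $\mu^i\wedge\mu^j$ of that expression entirely to its *smaller* index. This is an elementary regrouping, in the spirit of symplectic Gram–Schmidt, but I have not seen it used for this purpose. It gives a symplectic frame whose first $k$ pairs span $C$.

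Both (a) and (b) can then be read off. The proof uses no result on nonholonomic systems and needs neither proposition of [1]. It also computes no structure functions, inverts no matrix of such functions, and compares no tables. Part (c) is a formal consequence of the definitions, and there our argument is that of [1].

## 3. Proof of the theorem

All the assertions are local over $Q$. Choose a local frame $e_1,\dots,e_n$ whose first $k$ members span $D$ and whose other members span $D^\perp$. Let $p_i(\alpha)=\alpha(e_i)$ be the corresponding fibre coordinates on $T^*Q$, and write $\partial_i=\partial/\partial p_i$. Then $M=\{p_{k+1}=\dots=p_n=0\}$, and $\gamma$ sets these coordinates to zero.

Let $\mu^1,\dots,\mu^n$ be the dual coframe, pulled back to $T^*Q$. Then $\theta=\sum_i p_i\mu^i$. Each $d\mu^l$ is pulled back from $Q$, so it is a combination of the $\mu^i\wedge\mu^j$ with $i<j$. Hence, for some functions $c_{ij}$,
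$$
\omega=\sum_i\mu^i\wedge dp_i+\sum_{i<j}c_{ij}\,\mu^i\wedge\mu^j=\sum_i\mu^i\wedge\nu_i,
\qquad \nu_i:=dp_i+\sum_{j>i}c_{ij}\,\mu^j. \tag{1}
$$
The forms $(\mu^i,\nu_i)$ are a coframe, because the $(\mu^i,dp_i)$ are. Since $\mu^j(\partial_i)=0$ and $\nu_j(\partial_i)=\delta_{ij}$, the dual frame has the form $(E_i,\partial_i)$. By (1) it is a symplectic frame, so
$$
X_F=\sum_{i=1}^n\big((\partial_iF)\,E_i-(E_iF)\,\partial_i\big),
\qquad
\{F,G\}=\sum_{i=1}^n\big(E_iF\;\partial_iG-\partial_iF\;E_iG\big). \tag{2}
$$

For $i>k$, the difference $\nu_i-dp_i$ involves only forms $\mu^j$ with $j>k$. Therefore, at points of $M$,
$$
C=\{\mu^i=dp_i=0\ \text{ for all } i>k\}=\{\mu^i=\nu_i=0\ \text{ for all } i>k\}.
$$
So $C$ is spanned by the first $k$ pairs $(E_i,\partial_i)$ of a symplectic frame. Thus $\omega$ is nondegenerate on $C$, the other pairs span $C^\omega$, and $\mathcal P$ deletes them. By (2), on $M$,
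$$
\omega(\mathcal PX_F,\mathcal PX_G)=\sum_{i=1}^k\big(E_iF\;\partial_iG-\partial_iF\;E_iG\big). \tag{3}
$$

**(a)** The sum (3) differentiates only along $C\subset TM$, so it depends only on $F|_M$ and $G|_M$.

**(b)** Take $F=f\circ\gamma$ and $G=g\circ\gamma$. These functions do not depend on $p_i$ for $i>k$. The terms with $i>k$ in the sum for $\{F,G\}$ therefore vanish, and what remains is (3).

**(c)** In our coordinates $\rho$ forgets $p_{k+1},\dots,p_n$, and $s$ appends zeros. So $J$ is an isomorphism with inverse $s$, and $J\circ\gamma=\rho$. Hence
$$
\{\phi\circ J,\psi\circ J\}_E=\{\phi\circ\rho,\psi\circ\rho\}\circ s\circ J=\{\phi,\psi\}_{D^*}\circ J.\qquad\blacksquare
$$

## 4. Two by-products

The proof of the theorem is complete. This section records two further results that the same formulas give. I do not claim priority for their statements.

### 4.1 Eden's projection is the only one that works

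Subtracting (3) from the bracket in (2) gives, for arbitrary extensions $F,G$ and at points of $M$,
$$
\{F,G\}-\{f,g\}_{nh}=\sum_{i>k}\big(E_iF\;\partial_iG-\partial_iF\;E_iG\big). \tag{4}
$$

**Corollary.** Let $r:T^*Q\to M$ be a vector bundle projection such that $\{f\circ r,g\circ r\}|_M=\{f,g\}_{nh}$ for all $f,g\in C^\infty(M)$. Then $r=\gamma$.

*Proof.* Take $f=u\circ\pi|_M$ with $u\in C^\infty(Q)$, so that $F=f\circ r=u\circ\pi$. Then $\partial_iF=0$. Also $E_iF=(e_iu)\circ\pi$, because $\mu^j(E_i)=\delta^j_i$. So (4) gives
$$\sum_{i>k}\big((e_iu)\circ\pi\big)\,\partial_i(g\circ r)=0\quad\text{on } M.$$
Since $u$ and $g$ are arbitrary, $Tr(\partial_i)=0$ on $M$ for every $i>k$. As $r$ is fibrewise linear, it vanishes on $D^\circ$. Hence $r=\gamma$. $\blacksquare$

### 4.2 The constraint manifold need not be linear

**Proposition.** Let $s:D^*\to T^*Q$ be any smooth map with $\rho\circ s=\mathrm{id}$. Put $M=s(D^*)$ and $\gamma=s\circ\rho$, and define $C$ and the three brackets as in Section 1. Then the theorem holds, with "diffeomorphism" in place of "vector bundle isomorphism".

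*Proof.* Use the frame of Section 3, with indices $a\le k<A$. Now $M$ is a graph $p_A=\sigma_A(q,p_1,\dots,p_k)$. Set
$$
y_a=p_a,\qquad y_A=p_A-\sigma_A,\qquad
\tilde\mu^a=\mu^a+\sum_A\frac{\partial\sigma_A}{\partial p_a}\,\mu^A,\qquad \tilde\mu^A=\mu^A .
$$
In the coordinates $(q,y)$ we have $M=\{y_A=0\}$. The map $\gamma$ sets the $y_A$ to zero, $\rho$ forgets them, and $s$ appends zeros. Along $M$, we have $C=\{\tilde\mu^A=dy_A=0\}$.

The $\tilde\mu^i$ have the same span as the $\mu^i$. Modulo this span,
$$dp_A\equiv dy_A+\sum_a\frac{\partial\sigma_A}{\partial p_a}\,dy_a.$$
Substituting in the first expression in (1) gives
$$\omega=\sum_i\tilde\mu^i\wedge dy_i+\sum_{i<j}\tilde c_{ij}\,\tilde\mu^i\wedge\tilde\mu^j$$
for some functions $\tilde c_{ij}$. From here the argument of Section 3 applies word for word, with $(\tilde\mu,y)$ in place of $(\mu,p)$. $\blacksquare$

For example, a Lagrangian with a gyroscopic 1-form $\eta$, as studied in [13], has the affine constraint manifold $(D^\perp)^\circ+\eta$. The proposition covers this case.
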